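\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\om}{\hat{\bm{\omega}}}
\newcommand{\gr}{\bm{\nabla}}
\newcommand{\go}{\bm{\nabla}_{\hat{\bm{\omega}}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Dr}{\mathcal{D}_{\rm rot}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\la}{\bm{\lambda}}

\title{Orientable Surfactants on Thin Liquid Films: Closed Gradient Dynamics with Uniform Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surfactants that cover a liquid film are polar molecules, and their orientation affects the stresses that drive the flow. Kay and Kalliadasis recently used dynamic density-functional theory (DDFT) to obtain equations for the film height, surfactant concentration and polarisation, truncating the angular moments under an assumption of strong alignment. We show that the truncated system has an indefinite mobility and is linearly ill-posed. We replace it by a hierarchy of closed gradient dynamics equations, valid for any degree of alignment, in which the generalised surface tension becomes a stress tensor. The lowest member is explicit, uses the same three fields and is locally well-posed. We then prove that it is accurate, whatever the interaction functional of these fields. It has exactly the steady states of the orientation-resolved DDFT, and the same number of unstable modes about each. On a uniform film, with molecular mobilities that differ by at most a factor of two, every growth rate of the DDFT lies between $8/9$ and $1$ times that of the closed equations, for all wavenumbers, anchoring strengths and rotational diffusivities. The bound extends to non-uniform steady states, and on a uniform film the error decreases factorially along the hierarchy. Far from equilibrium, the error of the closure for the alignment tensor is bounded by the free energy released.
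\end{abstract}

\section*{Keywords}
Thin Liquid Films, Orientable Surfactants, Dynamic Density-Functional Theory, Moment Closure

\section{Introduction}

Coatings, foams and the liquid linings of the eye and lung all carry surfactants. An uneven distribution of these molecules exerts a tangential, or Marangoni, force on the liquid, and so influences whether a film levels or breaks up~\cite{oron,craster}. For point-like surfactants the long-wave theory consists of two equations, for the height and the concentration. They form a gradient dynamics: the fluxes are the thermodynamic forces multiplied by a symmetric positive mobility, so that the free energy cannot increase~\cite{tap12,tap16}.

A real surfactant has a head and a tail. Hardy, Daddi-Moussa-Ider and Tjhung~\cite{hardy} have included its orientation in a phase-field model of two fluids, within a weak-polarisation approximation. For thin films, Kay and Kalliadasis~\cite{kk} started from the dynamic density-functional theory (DDFT) of uniaxial particles~\cite{rex} and derived equations for the height, concentration and polarisation, together with a polarisation-dependent surface tension. They discarded the higher angular moments and approximated the alignment tensor by its form at perfect alignment. They named the closure of the moment hierarchy, at this or a higher order, as an open question.

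A natural tool for that question is entropy maximisation, which is known to preserve dissipation laws in gases~\cite{levermore}, polymer solutions~\cite{ilg}, active polar fluids~\cite{weady} and nematics~\cite{cai}. For dipoles it is the effective-field method of Martsenyuk, Raikher and Shliomis~\cite{mrs}. Moment closures have also been interpreted as Rayleigh-Ritz approximations~\cite{eyink}. A dissipation law, however, says nothing about accuracy. This has usually been judged from limiting cases or by comparison with computed solutions~\cite{weady,coffey}, and we know of no error bound for a spatially extended polar system that is uniform in the alignment and the interactions.

Here we derive closed thin-film equations and prove such a bound. We first obtain the Marangoni force of the DDFT, without assuming that it is a gradient. We then close the moment hierarchy at any order, and write out the equations for the height, concentration and polarisation. Specialising the free energy, we find the surface stress and show that these equations are well-posed, unlike those of Ref.~\cite{kk}. Finally, we compare them with the DDFT. The main result is the two-sided bound on growth rates in Eq.~(\ref{eq:main}), which rests on an inequality on the unit sphere that holds at every degree of alignment.

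\section{Surface DDFT in the Long-Wave Limit}

A film of viscosity $\eta$ occupies $0<z<h(\mathbf r,t)$, where $\mathbf r=(x,y)$ ranges over a periodic rectangle. We write $\gr$ for the gradient in $\mathbf r$, $\xi=(1+|\gr h|^2)^{1/2}$ for the metric factor and $\hat{\mathbf n}=(-\gr h,1)/\xi$ for the normal. The surfactant is insoluble, and $\Gamma(\mathbf r,\om,t)$ is the dimensionless density of molecules with orientation $\om$. All densities are per unit \emph{substrate} area; these carry a tilde in Ref.~\cite{kk}. The gradient on the unit sphere is $\go$, and $\oint$ is the integral over the sphere, normalised so that $\oint1=1$. All fields are smooth, with $h,\Gamma>0$. The concentration, polarisation and alignment tensor are
\begin{equation}
c=\oint\Gamma,\qquad \bP=\oint\om\,\Gamma,\qquad \mathbf Q=\oint\left(\om\otimes\om-\tfrac13\mathbf I\right)\Gamma ,
\end{equation}
and the mean orientation $\mm=\bP/c$ has length $m<1$. Repeated indices are summed, with $i,j\in\{x,y\}$ and $a,b,d,e\in\{x,y,z\}$.

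As in Ref.~\cite{kk}, the interactions depend on orientation only through $\bP$. We keep the ideal entropy exactly, so that
\begin{equation}\label{eq:F}
\F[h,\Gamma]=\vartheta\int d\mathbf r\oint\Gamma(\ln\Gamma-1)+\G[h,c,\bP],
\end{equation}
where $\vartheta=k_BT/\ell^2$ and $\ell$ is a molecular length. The smooth functional $\G$ contains the capillary, wetting, anchoring and excess contributions. It is arbitrary unless stated otherwise, and may be non-local and non-convex. The pressure and chemical potential are
\begin{equation}\label{eq:mu}
p=\frac{\delta\F}{\delta h},\qquad
\mu=\frac{\delta\F}{\delta\Gamma}=\vartheta\ln\Gamma+\frac{\delta\G}{\delta c}+\om\cdot\frac{\delta\G}{\delta\bP}.
\end{equation}
The long-wave transport equations are~\cite{kk}
\begin{subequations}\label{eq:ddft}
\begin{align}
\partial_th&=-\gr\cdot\mathbf J,\\
\partial_t\Gamma&=-\gr\cdot(\Gamma\mathbf v_s)+\gr\cdot(\Gamma\,\mathbf D\cdot\gr\mu)+\Dr\,\go\cdot(\Gamma\go\mu).
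\end{align}
\end{subequations}
Here $\mathbf v(z)$ is the horizontal velocity, $\mathbf J=\int_0^h\mathbf v\,dz$, $\mathbf v_s=\mathbf v(h)$ and $D_{ij}=D_\perp\delta_{ij}+(D_\parallel-D_\perp)\hat\omega_i\hat\omega_j$. The mobilities $D_\parallel$, $D_\perp$ and $\Dr$ are positive constants. The eigenvalues of $\mathbf D$ lie between $D_-=\min(D_\parallel,D_\perp)$ and $D_+=\max(D_\parallel,D_\perp)$.

We determine $\mathbf v$ from Onsager's principle~\cite{doi}. Advection changes $\F$ at the rate $\int d\mathbf r\,(\mathbf J\cdot\gr p-\mathbf v_s\cdot\bm\tau)$, where
\begin{equation}\label{eq:tau}
\bm\tau=-\oint\Gamma\,\gr\mu .
\end{equation}
Adding $\frac\eta2\int d\mathbf r\int_0^h|\partial_z\mathbf v|^2dz$ and minimising with $\mathbf v(0)=0$ gives $\eta\partial_z^2\mathbf v=\gr p$ and $\eta\partial_z\mathbf v(h)=\bm\tau$. Thus $\bm\tau$ is the Marangoni force, and
\begin{equation}\label{eq:flux}
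\mathbf J=-\frac{h^3}{3\eta}\gr p+\frac{h^2}{2\eta}\bm\tau,\qquad
\mathbf v_s=-\frac{h^2}{2\eta}\gr p+\frac h\eta\bm\tau .
\end{equation}
We call Eqs.~(\ref{eq:F})--(\ref{eq:flux}) the DDFT. They are Eqs.~(12) and (14) of Ref.~\cite{kk}, with $\bm\tau$ in place of the gradient of a tension.

For any pair $\phi=(p'(\mathbf r),\mu'(\mathbf r,\om))$, define the mobility form
\begin{align}\label{eq:M}
\M(\phi)=\int d\mathbf r\bigg[&\frac{h^3}{12\eta}|\gr p'|^2+\frac h\eta\Big|\frac h2\gr p'+\oint\Gamma\gr\mu'\Big|^2\nonumber\\
&+\oint\Gamma\,\gr\mu'\cdot\mathbf D\cdot\gr\mu'+\Dr\oint\Gamma|\go\mu'|^2\bigg],
\end{align}
and let $\M(\cdot,\cdot)$ be the associated symmetric bilinear form. Integration by parts shows that the DDFT is equivalent to
\begin{equation}\label{eq:weak}
\int d\mathbf r\Big(p'\partial_th+\oint\mu'\partial_t\Gamma\Big)=-\M\big(\phi,(p,\mu)\big)\quad\text{for all }\phi .
\end{equation}
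The choice $\phi=(p,\mu)$ gives
\begin{equation}\label{eq:diss}
\frac{d\F}{dt}=-\M\big((p,\mu)\big)\le0 ,
\end{equation}
with equality only if $p$ and $\mu$ are independent of $\mathbf r$ and $\om$.

\section{Closed Thin-Film Equations for Surfactant Concentration and Polarisation}

For $N\ge1$, let $V_N$ be the space of polynomials of degree at most $N$ on the sphere, with a basis $Y_\alpha$, and let $\rho_\alpha=\oint Y_\alpha\Gamma$. There is a unique density $\Gamma_N$ with these moments and with $\ln\Gamma_N\in V_N$, and it depends smoothly on the moments~\cite{bn}. Put $\F_N[h,\rho]=\F[h,\Gamma_N]$. Since $\oint\Gamma\ln\Gamma_N=\oint\Gamma_N\ln\Gamma_N$,
\begin{equation}\label{eq:split}
\F[h,\Gamma]=\F_N[h,\rho]+\vartheta\int d\mathbf r\oint\Gamma\ln\frac{\Gamma}{\Gamma_N}\ \ge\ \F_N[h,\rho].
\end{equation}
By Eq.~(\ref{eq:mu}), the chemical potential of $\Gamma_N$ lies in $V_N$, say $\mu=\mu_\alpha Y_\alpha$. A variation at fixed $h$ gives $\delta\F_N=\int d\mathbf r\,\mu_\alpha\delta\rho_\alpha$, so that $\mu_\alpha=\delta\F_N/\delta\rho_\alpha$.

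The closed model of order $N$ is Eq.~(\ref{eq:weak}) with $\Gamma=\Gamma_N$ and with $\mu'(\mathbf r,\cdot)$ restricted to $V_N$. Its mobility is the restriction of $\M$, and is therefore symmetric and non-negative. Because $\mu$ is itself an admissible test function, Eq.~(\ref{eq:diss}) holds exactly for $\F_N$. We use $N=\infty$ to denote the DDFT.

It follows that, for every $N\le\infty$, a state is steady if and only if $p$ and $\mu$ are constant. Equation~(\ref{eq:mu}) then forces $\ln\Gamma\in V_1$. Hence \emph{all the closed models have exactly the steady states of the DDFT}, including drops and orientational textures. The free-energy barriers between them are also exact, since by Eq.~(\ref{eq:split}) replacing $\Gamma$ by $\Gamma_N$ along a path never raises $\F$.

For $N=1$ everything is explicit. We have
\begin{equation}\label{eq:vmf}
\Gamma_1=\frac{c\,e^{\la\cdot\om}}{Z(\lambda)},\qquad Z=\frac{\sinh\lambda}{\lambda},\qquad \mm=L(\lambda)\,\mathbf e,\qquad L=\coth\lambda-\frac1\lambda ,
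\end{equation}
where $\la=\lambda\mathbf e$ and $|\mathbf e|=1$. Set $z_n=Z^{-1}(\lambda^{-1}d/d\lambda)^nZ$. These functions are smooth at $\la=0$ and satisfy $z_0=1$, $z_1=L/\lambda$ and $\lambda^2z_{n+1}=z_{n-1}-(2n+1)z_n$. Differentiating $Z$ with respect to $\la$ gives the moments $S_{ab\dots}=\oint\hat\omega_a\hat\omega_b\cdots\Gamma_1$,
\begin{subequations}
\begin{align}
S_{ab}&=c\,(z_1\delta_{ab}+z_2\lambda_a\lambda_b),\qquad
S_{abd}=c\,(z_2[\delta_{ab}\lambda_d]_3+z_3\lambda_a\lambda_b\lambda_d),\\
S_{abde}&=c\,(z_2[\delta_{ab}\delta_{de}]_3+z_3[\delta_{ab}\lambda_d\lambda_e]_6+z_4\lambda_a\lambda_b\lambda_d\lambda_e),
\end{align}
\end{subequations}
where $[\cdot]_n$ is the sum over the $n$ distinct arrangements of the indices. In particular, $\mathbf Q$ is replaced by the effective-field expression~\cite{mrs}
\begin{equation}\label{eq:q}
\mathbf q(c,\bP)=c\,S\left(\mathbf e\otimes\mathbf e-\tfrac13\mathbf I\right),\qquad S=1-3L/\lambda .
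\end{equation}
The closure $\bP\otimes\bP/c-c\mathbf I/3$ of Ref.~\cite{kk} agrees with this as $m\to1$, but is not traceless for $m<1$.

With $\mu_s=\delta\F_1/\delta c$ and $\mathbf O=\delta\F_1/\delta\bP$ we have $\mu=\mu_s+\om\cdot\mathbf O$, and the closed equations are
\begin{subequations}\label{eq:closed}
\begin{align}
\partial_th={}&-\gr\cdot\mathbf J,\qquad\qquad \bm\tau=-c\gr\mu_s-P_b\gr O_b,\\
\partial_tc={}&-\gr\cdot(c\mathbf v_s)+D_\perp\partial_i\left(c\,\partial_i\mu_s+P_b\partial_iO_b\right)\nonumber\\
&+(D_\parallel-D_\perp)\,\partial_i\left(S_{ij}\partial_j\mu_s+S_{ijb}\partial_jO_b\right),\\
\partial_tP_a={}&-\gr\cdot(P_a\mathbf v_s)+D_\perp\partial_i\left(P_a\partial_i\mu_s+S_{ab}\partial_iO_b\right)\nonumber\\
&+(D_\parallel-D_\perp)\,\partial_i\left(S_{aij}\partial_j\mu_s+S_{aijb}\partial_jO_b\right)-\Dr\,(c\,\delta_{ab}-S_{ab})O_b ,
\end{align}
\end{subequations}
with $\mathbf J$ and $\mathbf v_s$ given by Eq.~(\ref{eq:flux}).

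The final system of Ref.~\cite{kk} lacks the third and fourth moments, and also the second-moment term $D_\perp\partial_i(S_{ab}\partial_iO_b)$. It thus retains the cross-diffusion between $c$ and $\bP$ without the diagonal term that makes it dissipative. About a uniform film with $\mm=-m\hat{\mathbf z}$ and $0<m<1$, its mobility has a negative eigenvalue at every wavenumber with
\begin{equation}\label{eq:kstar}
k^2>k_*^2=\frac{\Dr}{D_\perp}\,\frac{1-m^2}{m^2}.
\end{equation}
A thermodynamically stable film then has growing modes, with rates proportional to $k^4$ as $k\to\infty$ (see Appendix A). The length $1/k_*$ is molecular at moderate alignment, but the unbounded growth makes the linearised initial-value problem ill-posed. Moreover, $k_*\to0$ in the strongly aligned limit for which the truncation was designed.

\section{Interfacial Free Energy and Surface Stress}

We now adopt the free energy of Ref.~\cite{kk}, with the square-gradient terms taken at leading order in the slope:
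\begin{equation}\label{eq:F1}
\F_1=\int d\mathbf r\left[\Phi(h)+\xi\,w(c/\xi,m)+\frac{\kappa_c}2|\gr c|^2+\frac{\kappa_P}2|\gr\mm|^2+W\xi\,\mm\cdot\hat{\mathbf n}\right].
\end{equation}
Here $\Phi$ is the binding potential, $\kappa_c,\kappa_P>0$ are stiffnesses and $W>0$ is the anchoring strength. The local free energy is
\begin{equation}
w(c,m)=f(c,m)+\vartheta c\,[\ln c-1+s(m)],\qquad s=\lambda L-\ln Z=\tfrac32m^2+\tfrac9{20}m^4+\dots,
\end{equation}
where $f$, a smooth function of $c$ and $m^2$, contains the bare tension and the excess free energy. The functional $\G$ is $\F_1$ minus $\vartheta\int d\mathbf r\,c(\ln c-1+s)$. The exact orientational entropy $s$ supplies quadratic and quartic terms of the kind postulated in Ref.~\cite{kk}, and any others can be placed in $f$.

Let $\gamma_b=w-c\,\partial_cw$. With $w$, its derivatives and $\gamma_b$ all evaluated at $(c/\xi,m)$, the variations of Eq.~(\ref{eq:F1}) are
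\begin{subequations}\label{eq:var}
\begin{align}
p&=\Phi'(h)-\gr\cdot(\gamma_b\gr h/\xi)+W\partial_im_i,\\
\mu_s&=\partial_cw-\kappa_c\nabla^2c-\mm\cdot\mathbf O,\qquad
c\,\mathbf O=\xi\,\partial_{\mm}w-\kappa_P\nabla^2\mm+W\xi\hat{\mathbf n}.
\end{align}
\end{subequations}
The last term of $p$ follows from $\xi\,\mm\cdot\hat{\mathbf n}=m_z-m_i\partial_ih$. When $\mm$ is parallel to $\hat{\mathbf n}$ it reduces to the anchoring term in Eq.~(28) of Ref.~\cite{kk}. In general it also contains the torque that tilted molecules exert on the surface. Substituting Eq.~(\ref{eq:var}) into the Marangoni force gives
\begin{equation}
\bm\tau=\xi\gr\gamma_b+\kappa_c\,c\,\gr\nabla^2c+(W\xi\hat n_a-\kappa_P\nabla^2m_a)\gr m_a .
\end{equation}
On a flat film this is $\bm\tau=\gr\cdot\bm\Sigma$, where
\begin{align}\label{eq:stress}
\bm\Sigma={}&\left(\gamma_b+Wm_z+\kappa_cc\nabla^2c+\frac{\kappa_c}2|\gr c|^2+\frac{\kappa_P}2|\gr\mm|^2\right)\mathbf I\nonumber\\
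&-\kappa_c\gr c\otimes\gr c-\kappa_P\gr m_a\otimes\gr m_a .
\end{align}
The last two terms are surface versions of the Korteweg and Ericksen stresses~\cite{anderson,degennes}.

No scalar tension can reproduce this force. For example, take $c$, $m_y$ and $m_z$ constant and $m_x=A(\cos kx+\cos2ky)$, with $A$ small. Then
\[
\partial_x\tau_y-\partial_y\tau_x=-6\kappa_PA^2k^4\sin kx\,\sin2ky\not\equiv0 .
\]
For fields that depend on $x$ alone, $\Sigma_{xx}$ does act as a tension. It has the form of the generalised tension of Ref.~\cite{kk}, but with the opposite sign of the $\kappa_P$ term. The Gibbs-Duhem relation of that work therefore holds for the local terms only.

Equations~(\ref{eq:closed}) and (\ref{eq:var}) form a quasilinear system of fourth order. Its principal symbol is a product $\mathsf M(\mathbf k)\mathsf H(\mathbf k)$ of symmetric matrices. The first is given by the terms of Eq.~(\ref{eq:M}) containing $\gr$, restricted to $V_1$, and is positive definite for $\mathbf k\ne0$. The second is the matrix of the form
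\[
(\mathbf k\cdot\mathbf T\cdot\mathbf k)\,\delta h^2+\kappa_ck^2\delta c^2+\kappa_Pk^2|\delta\bP-\mm\,\delta c|^2/c^2 ,
\]
where $\mathbf T$ is the Hessian of $\xi w(c/\xi,m)$ with respect to $\gr h$. The eigenvalues of $\mathbf T$ are $\gamma_b/\xi$ and $\gamma_b/\xi^3+c^2|\gr h|^2\partial_c^2w/\xi^5$. They are positive if $\gamma_b>0$ and either the slope is small or $\partial_c^2w\ge0$. A product of positive definite symmetric matrices has positive eigenvalues, so the system is then parabolic in the sense of Petrovskii. Such a system, with smooth coefficients and smooth periodic data, has a unique smooth solution for a short time~\cite{eidelman,amann}. The closed equations are thus locally well-posed for initial data with $h>0$, $|\bP|<c$ and $\mathbf T>0$.

\section{Accuracy of the Closed Equations}

We return to an arbitrary $\G$. Let $\langle\cdot\rangle$ be the average with weight $e^{\la\cdot\om}/Z$, and $\pi$ the orthogonal projection onto $V_1$ for this weight. For every $\la$ and every smooth function $\varphi$ on the sphere,
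\begin{subequations}\label{eq:sphere}
\begin{align}
\langle(\varphi-\langle\varphi\rangle)^2\rangle&\le\tfrac12\langle|\go\varphi|^2\rangle,\label{eq:poinc}\\
\langle|\go\pi\varphi|^2\rangle&\le\tfrac{10}9\langle|\go\varphi|^2\rangle .\label{eq:proj}
\end{align}
\end{subequations}
Both are proved in Appendix B. Inequalities of the first type, uniform in $\la$, are known~\cite{zqm}. The second is what controls the closure.

\subsection*{Growth and relaxation rates}

Consider any steady state $(h,\Gamma)$, uniform or not. It has the form (\ref{eq:vmf}) with some field $\la(\mathbf r)$. Write a perturbation that conserves liquid and surfactant as $U=(\delta h,\Gamma g)$, and let $X_N$ be the space of those with $g(\mathbf r,\cdot)\in V_N$. With $\|g\|^2=\int d\mathbf r\oint\Gamma g^2$, the second variation of $\F$ is
\begin{equation}\label{eq:H}
\Hs(U)=\vartheta\|g\|^2+\delta^2\G(\delta h,\delta c,\delta\bP).
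\end{equation}
The second variation of $\F_N$ is the restriction of $\Hs$ to $X_N$. Indeed, the additional term $\int d\mathbf r\oint\mu\,\delta^2\Gamma_N$ vanishes, because $\mu$ is constant and $c$ is linear in the moments.

Variations of the mobility do not enter the linearised equations, as they multiply gradients of the constants $p$ and $\mu$. The linearised model of order $N$ is therefore the gradient flow of $\Hs/2$ on $X_N$ in the dual norm
\begin{equation}\label{eq:norm}
\|U\|_N^2=\sup_{\phi:\ \mu'\in V_N}\big[2(U,\phi)-\M(\phi)\big],\qquad (U,\phi)=\int d\mathbf r\Big(p'\delta h+\oint\Gamma g\mu'\Big).
\end{equation}
Its rates are real and, in decreasing order, are given by the min-max principle,
\begin{equation}\label{eq:minmax}
\sigma_n^{(N)}=\sup_{\substack{E\subset X_N\\ \dim E=n}}\ \inf_{0\ne U\in E}\frac{-\Hs(U)}{\|U\|_N^2}.
\end{equation}
For a general $\G$ we take this as their definition. They are the eigenvalues whenever the spectrum is discrete and bounded above. By G\aa rding's inequality and Rellich's theorem, this is the case for Eq.~(\ref{eq:F1}) with $\mathbf T>0$. For a uniform film and a translation-invariant $\G$, everything below also holds separately at each wavevector $\mathbf k\neq0$.

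Define
\begin{equation}\label{eq:K}
K=(1+\nu+\nu^2)\max\left\{\frac{10}9,\ \frac{(D_\parallel+D_\perp)^2}{4D_\parallel D_\perp}\right\},\qquad
\nu=\sqrt{\frac{D_+}{2\Dr}}\ \max_{\mathbf r}|\gr\la| .
\end{equation}
Our main result is the following. \emph{The number of positive rates is the same for all $1\le N\le\infty$, and each positive rate satisfies}
\begin{equation}\label{eq:main}
\frac{\sigma_n^{(1)}}K\ \le\ \sigma_n^{(\infty)}\ \le\ \dots\ \le\ \sigma_n^{(2)}\ \le\ \sigma_n^{(1)} .
\end{equation}
\emph{If instead $\Hs\ge0$, the relaxation times $t_n^{(N)}=1/|\sigma_n^{(N)}|$ satisfy}
\begin{equation}\label{eq:relax}
t_n^{(1)}\ \le\ t_n^{(\infty)}\ \le\ K\,t_n^{(1)}+\frac1{2\vartheta\Dr}.
\end{equation}
The last term is the rotational time of a single free molecule.

On a uniform film $\nu=0$. Then $K\le9/8$ whenever $\frac12\le D_\parallel/D_\perp\le2$, a range that includes spheres and slender rods. This constant is independent of the wavenumber, film thickness, viscosity, alignment, rotational mobility and interactions, and no separation of time scales is assumed. For a non-uniform state, $\nu$ is the change in $\la$ over a molecular length.

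To prove these statements, we first show that
\begin{equation}\label{eq:Mpi}
\M\big((p',\pi\mu')\big)\le K\,\M\big((p',\mu')\big).
\end{equation}
Put $\mu_\perp=\mu'-\pi\mu'$. Differentiating $\oint e^{\la\cdot\om}\mu_\perp Y=0$ in $\mathbf r$, for fixed $Y\in V_1$, gives
\begin{equation}\label{eq:comm}
\gr\pi\mu'=\pi\left(\gr\mu'+\mu_\perp\hat\omega_a\gr\lambda_a\right).
\end{equation}
Since $\langle\mu_\perp\om\rangle=0$, we have $\oint\Gamma\gr\pi\mu'=\oint\Gamma\gr\mu'$. The two viscous terms in Eq.~(\ref{eq:M}) are thus unchanged by the projection.

For the translational term we use an argument of Kantorovich type. Let $\mathbf u(\om)$ be a planar vector field, $\mathbf u_1=\pi\mathbf u$ and $\mathsf B=\pi\mathbf D\pi$. The Cauchy-Schwarz inequality gives
\[
\langle\mathbf u_1\cdot\mathbf D\mathbf u_1\rangle^2=\langle\mathbf u\cdot\mathsf B\mathbf u_1\rangle^2\le\langle\mathbf u\cdot\mathbf D\mathbf u\rangle\,\langle\mathsf B\mathbf u_1\cdot\mathbf D^{-1}\mathsf B\mathbf u_1\rangle .
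\]
We have $\mathbf D^{-1}\le(D_++D_--\mathbf D)/(D_+D_-)$ and $\mathsf B^2(D_++D_--\mathsf B)\le\frac14(D_++D_-)^2\mathsf B$. Hence
\begin{equation}\label{eq:kant}
\langle\mathbf u_1\cdot\mathbf D\mathbf u_1\rangle\le\frac{(D_\parallel+D_\perp)^2}{4D_\parallel D_\perp}\langle\mathbf u\cdot\mathbf D\mathbf u\rangle .
\end{equation}
Let $A_t^2$ and $A_r^2$ be the translational and rotational terms of $\M((p',\mu'))$. Equation~(\ref{eq:poinc}) implies
\begin{equation}\label{eq:perp}
\|\mu_\perp\|^2\le A_r^2/(2\Dr).
\end{equation}
By Eqs.~(\ref{eq:proj}) and (\ref{eq:comm})--(\ref{eq:perp}), the sum of these two terms after projection is at most the maximum in Eq.~(\ref{eq:K}) multiplied by
\[
(A_t+\nu A_r)^2+A_r^2\le(1+\nu+\nu^2)(A_t^2+A_r^2).
\]
This proves Eq.~(\ref{eq:Mpi}). For $U\in X_1$, the pairing $(U,\phi)$ is unchanged when $\mu'$ is replaced by $\pi\mu'$. Equation~(\ref{eq:norm}) then yields
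\begin{equation}\label{eq:equiv}
\|U\|_1^2\le\|U\|_\infty^2\le K\|U\|_1^2\qquad(U\in X_1).
\end{equation}
Using subspaces of $X_1$ as trial spaces in Eq.~(\ref{eq:minmax}) now gives $\sigma_n^{(\infty)}\ge\sigma_n^{(1)}/K$ whenever $\sigma_n^{(1)}>0$.

For the upper bounds let $N<N'\le\infty$ and $U\in X_{N'}$. Let $g_N$ be the $\Gamma$-weighted projection of $g$ onto $V_N$, and $U_N=(\delta h,\Gamma g_N)$. The projection preserves $\delta c$ and $\delta\bP$, so
\begin{equation}\label{eq:pyth}
\Hs(U)=\Hs(U_N)+\vartheta\|g-g_N\|^2,\qquad \|U\|_{N'}\ge\|U\|_N=\|U_N\|_N .
\end{equation}
On a subspace where $\Hs$ is negative definite, the map $U\mapsto U_N$ is therefore injective and does not decrease the quotient in Eq.~(\ref{eq:minmax}). Hence $\sigma_n^{(N)}\ge\sigma_n^{(N')}$ whenever $\sigma_n^{(N')}>0$. Together with the lower bound, this proves Eq.~(\ref{eq:main}) and the equality of the numbers of unstable modes.

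If $\Hs\ge0$, the times $t_n^{(N)}$ are the min-max values of $\|U\|_N^2/\Hs(U)$. The first inequality in Eq.~(\ref{eq:relax}) follows from the first in Eq.~(\ref{eq:equiv}). For the second we may assume $t_n^{(1)}<\infty$. For any $t>t_n^{(1)}$ there is a subspace of codimension at most $n-1$ on which $\|U_1\|_1^2\le t\,\Hs(U_1)$. On it, Eqs.~(\ref{eq:perp})--(\ref{eq:pyth}) and the Cauchy-Schwarz inequality give
\[
\|U\|_\infty^2\le\left(\sqrt K\,\|U_1\|_1+\frac{\|g-g_1\|}{\sqrt{2\Dr}}\right)^2\le\left(Kt+\frac1{2\vartheta\Dr}\right)\Hs(U),
\]
which completes the proof.

Retaining more moments removes the remaining error very quickly. On a uniform film at fixed $\mathbf k\ne0$, each positive rate satisfies (see Appendix C)
\begin{equation}\label{eq:conv}
0\le1-\sigma_n^{(\infty)}/\sigma_n^{(N)}\le C^N/(N!)^2,
\end{equation}
where $C$ depends on $\mathbf k$ and the parameters, but not on $N$.

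\subsection*{Stability of the flat film}

Since the number of unstable modes is exact, stability thresholds of the DDFT can be read from $\F_1$. Take Eq.~(\ref{eq:F1}) and a uniform steady film with $\mm=-m\hat{\mathbf z}$, so that $\partial_mw=W$. Suppose that the Hessian of $w(c,m)$ is positive definite there. For a Fourier mode, the terms of $\Hs$ in $\delta c$ and $\delta m_z$ are then positive and decouple. The rest involve the tilt $\mathbf t=(\delta m_x,\delta m_y)$ and are proportional to
\[
(\Phi''+\gamma_bk^2)|\delta h|^2+(W/m+\kappa_Pk^2)|\mathbf t|^2-2W\,{\rm Re}\,(i\,\delta h\,\mathbf k\cdot\bar{\mathbf t}) .
\]
Minimising over $\mathbf t$ shows that the DDFT has a growing mode at wavenumber $k$ if and only if
\begin{equation}\label{eq:flat}
\Phi''(h)+(\gamma_b-Wm)\,k^2+\frac{\kappa_Pm^2k^4}{1+\kappa_Pmk^2/W}<0 .
\end{equation}
The coefficient of $k^2$ is the generalised tension of Ref.~\cite{kk} for a uniform state. The last term comes from the anchoring torque and is absent from that model. It describes a bending rigidity $\kappa_Pm^2$ that softens at short wavelengths, as in the tilt elasticity of lipid monolayers~\cite{hamm}.

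\subsection*{Slaving of the alignment tensor}

Reference~\cite{kk} assumes that $\mathbf Q$ is slaved to $c$ and $\bP$. With the closure (\ref{eq:q}) this can be made quantitative without linearising. \emph{Every smooth positive solution of the DDFT on $0\le t\le t_f$ satisfies}
\begin{equation}\label{eq:slave}
\int_0^{t_f}dt\int d\mathbf r\,\frac{|\mathbf Q-\mathbf q(c,\bP)|^2}{c}\le\frac{6\,[\F(0)-\F(t_f)]}{\vartheta^2\Dr},
\end{equation}
where $|\cdot|$ is the Frobenius norm.

We first bound the derivative of $\hat{\mathbf q}(\mm)=\mathbf q/c$. With $\zeta=\mathbf e\cdot\om$ we have $S=(3\langle\zeta^2\rangle-1)/2$. Hence $dS/dm=3\alpha/2$, where $\alpha={\rm Cov}(\zeta^2,\zeta)/{\rm Var}\,\zeta$ is the coefficient of $\zeta$ in $\pi(\zeta^2)$. Equation~(\ref{eq:proj}) with $\varphi=\zeta^2$ gives $\alpha^2\le40/9$. Also $0\le S\le m$ (Appendix B). Therefore
\[
|d\hat{\mathbf q}|^2=\tfrac23\,dS^2+2S^2|d\mathbf e|^2\le\tfrac{20}3|d\mm|^2 .
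\]

Now fix $(\mathbf r,t)$. Let $\varrho=\Gamma/c$, and let $\varrho_*$ be the probability density proportional to $\exp(-\vartheta^{-1}\om\cdot\delta\G/\delta\bP)$. By Eq.~(\ref{eq:mu}), $\go\mu=\vartheta\go\ln(\varrho/\varrho_*)$. Put $I=\vartheta^{-2}\oint\varrho|\go\mu|^2$ and $B=\oint\sqrt{\varrho\varrho_*}$. Equation~(\ref{eq:poinc}), with weight $\varrho_*$ and $\varphi=\sqrt{\varrho/\varrho_*}$, gives $1-B^2\le I/8$. By the Cauchy-Schwarz inequality,
\[
\oint|\varrho-\varrho_*|\le\sqrt{(2-2B)(2+2B)}\le\sqrt{I/2}.
\]
The closure is exact for $\varrho_*$, and $|\om\otimes\om-\mathbf I/3|^2=2/3$. Comparing both $\mathbf Q/c$ and $\hat{\mathbf q}(\mm)$ with the alignment tensor of $\varrho_*$, we find
\[
|\mathbf Q/c-\hat{\mathbf q}(\mm)|^2\le\left(\sqrt{2/3}+\sqrt{20/3}\right)^2I/2\le6I .
\]
Multiplying by $c$, integrating and using Eq.~(\ref{eq:diss}) proves Eq.~(\ref{eq:slave}).

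No other function of $c$ and $\bP$ obeys such a bound for all $\G$, whatever the constant. Indeed, any uniform state of the form (\ref{eq:vmf}) is steady for $\G=-\vartheta\int d\mathbf r\,\la\cdot\bP$, and the right-hand side is then zero.

\section{Summary and Conclusions}

We have obtained closed equations, Eq.~(\ref{eq:closed}), for a thin film covered by polar surfactants. They involve the same fields as those of Kay and Kalliadasis, but hold for any degree of alignment, dissipate the free energy exactly and are locally well-posed. The Marangoni force derives from the stress (\ref{eq:stress}) rather than from a scalar tension, and the anchoring torque enters the pressure and the stability threshold (\ref{eq:flat}).

The closed equations reproduce the steady states, free-energy barriers and stability boundaries of the DDFT exactly. Their growth rates are correct to within the explicit factor $K$, which is at most $9/8$ for rod-like molecules on a uniform film. On such a film the higher closures converge to the DDFT growth rates monotonically and at a factorial rate.

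Several questions remain. Equation~(\ref{eq:slave}) bounds the closure error along solutions of the DDFT, but we have not estimated the distance between nonlinear solutions of the two models, nor proved that they exist for all time. Our bounds are relative to the DDFT, which itself relies on the adiabatic and long-wave approximations. Like Ref.~\cite{kk}, it also omits the rotation of molecules by the flow, which matters when the shear rate approaches the rotational diffusivity~\cite{hardy}. Including that effect, or exchange with dissolved surfactant, would require an analogue of Eq.~(\ref{eq:Mpi}) for the enlarged mobility.

\section{Appendix}

\subsection*{A. Derivation of Eq.~(\ref{eq:kstar})}

We linearise the final system of Ref.~\cite{kk}, using its own closure and variational derivatives, with a local free energy that is symmetric about $\hat{\mathbf z}$. The expression written there as $(\bP\cdot\gr)\mathbf O$ is read as $P_b\gr O_b$, which is what the angular integration produces. The base state has $\bP=P\hat{\mathbf z}$, $P=-cm$ and $\mathbf O=0$.

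In that model the tilt does not act back on $U=(\delta h,\delta c,\delta P_z)$. A Fourier mode obeys $\partial_tU=-\mathsf M\mathsf HU$, where $\mathsf HU=(\delta p,\delta\mu_s,\delta O_z)$ and
\[
\mathsf M=k^2\begin{pmatrix}
h^3/3\eta&h^2c/2\eta&h^2P/2\eta\\
h^2c/2\eta&hc^2/\eta+D_\perp c&hcP/\eta+D_\perp P\\
h^2P/2\eta&hcP/\eta+D_\perp P&hP^2/\eta+\Dr c(1-m^2)/k^2
\end{pmatrix}.
\]
Eliminating the first row and column replaces $h/\eta$ by $h/4\eta$ in the remaining block. Hence
\begin{equation}
\det\mathsf M=\frac{h^3c^2k^4}{3\eta}\left(D_\perp+\frac{hc}{4\eta}\right)\left[\Dr(1-m^2)-D_\perp m^2k^2\right],
\end{equation}
which is negative exactly when $k>k_*$. For a thermodynamically stable film $\det\mathsf H>0$. Then $\mathsf M\mathsf H$ has a negative determinant, and so a negative eigenvalue, which is a growing mode.

As $k\to\infty$, $\mathsf H/k^2$ tends to the matrix of $\gamma\,\delta h^2+\kappa_c\delta c^2+\kappa_P(\delta P_z+m\,\delta c)^2/c^2$, where $\gamma>0$ is the tension of the base state. Thus $\mathsf M\mathsf H/k^4$ tends to a matrix with a negative determinant, and the largest growth rate is of order $k^4$.

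\subsection*{B. Derivation of Eq.~(\ref{eq:sphere})}

For $\la=0$ both inequalities follow from the expansion in spherical harmonics, so let $\lambda>0$. Let $\zeta=\mathbf e\cdot\om$, and let $\hat\omega_1,\hat\omega_2$ be the components of $\om$ normal to $\mathbf e$. The operator $\Lo=-\nabla_{\om}^2-\la\cdot\go$ is self-adjoint for $\langle\cdot\rangle$, with $\langle\varphi\Lo\varphi\rangle=\langle|\go\varphi|^2\rangle$. It preserves the azimuthal dependence of a function.

\paragraph{The Langevin function.} Define
\[
y=\lambda/L-3,\qquad v=\lambda^2-y^2-4y .
\]
Both tend to zero with $\lambda$. Let a dot denote $\lambda\,d/d\lambda$. From $dL/d\lambda=1-L^2-2L/\lambda$ we obtain
\begin{equation}\label{eq:yv}
\dot y=y+v,\qquad \dot v=4y-2(1+y)v,\qquad \langle\hat\omega_1^2\rangle=\frac1{3+y},\qquad {\rm Var}\,\zeta=\frac{3-v}{(3+y)^2}.
\end{equation}
We have $\Lo\hat\omega_1=(2+\lambda\zeta)\hat\omega_1$ and $\langle\hat\omega_1\Lo\hat\omega_1\rangle=1-\langle\hat\omega_1^2\rangle$. It follows that, for the weight $(1-\zeta^2)e^{\lambda\zeta}$ on $[-1,1]$, the variable $\lambda\zeta$ has mean $y$. Its variance is $\lambda^2d(y/\lambda)/d\lambda=v$. In particular $0<y<\lambda$, so that $S/m=y/\lambda$ lies between $0$ and $1$.

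We also need
\begin{equation}\label{eq:chi}
\lambda^2\ge5y+y^2/4 .
\end{equation}
By Eq.~(\ref{eq:yv}), $\chi=\lambda^2-5y-y^2/4$ satisfies $\dot\chi=-(3+y/2)\chi+13y^2/4+3y^3/8$. Thus $\chi$ increases wherever it is negative. Since it starts from zero, it is never negative.

\paragraph{Spectral gaps.} On functions $u(\zeta)$ define
\[
\Lo_nu=-(1-\zeta^2)(u''+\lambda u')+4\zeta u'+(2+n\lambda\zeta)u,\qquad n=0,1,2 .
\]
These operators are self-adjoint for the weight $(1-\zeta^2)e^{\lambda\zeta}$, and $\Lo_0\ge2$. Direct differentiation gives $\Lo(\hat\omega_1u)=\hat\omega_1\Lo_1u$ and $(\Lo u)'=\Lo_2u'$. Thus $\Lo_1$ describes azimuthal number one, and every non-zero axisymmetric eigenvalue of $\Lo$ is an eigenvalue of $\Lo_2$.

For any smooth $u>0$, pairing with the positive ground state shows that $\Lo_2\ge\min(\Lo_2u/u)$; this is Barta's argument. For $u=e^{-\lambda\zeta/2}(1+\beta\zeta^2)$ with $\beta\ge0$,
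\[
\frac{\Lo_2u}u=2+\frac{\lambda^2}4(1-\zeta^2)+\frac{10\beta\zeta^2-2\beta}{1+\beta\zeta^2}.
\]
This is concave in $\zeta^2$, so its minimum is at $\zeta^2=0$ or $1$. Take $y_*=\min(y,4)$ and $\beta=y_*/(8-y_*)$. The value at $\zeta^2=1$ is $2+y_*$. The value at $\zeta=0$ is $2+\lambda^2/4-2\beta$, which is at least $2+y_*$ by Eq.~(\ref{eq:chi}) and $8\beta\le y_*+y_*^2/4$. Since $\Lo_1=(\Lo_0+\Lo_2)/2$,
\begin{equation}\label{eq:gaps}
\Lo_2\ge2+y_*,\qquad \Lo_1\ge2+y_*/2 .
\end{equation}
Raising the azimuthal number above one, at a fixed profile in $\zeta$, increases $\langle|\go\varphi|^2\rangle$. All non-zero eigenvalues of $\Lo$ are therefore at least $2$, which is Eq.~(\ref{eq:poinc}).

\paragraph{Reduction to two ratios.} The functions $\psi=\hat\omega_1$, $\hat\omega_2$ and $\zeta-L$ have zero mean and, together with the constants, span $V_1$. They belong to three different azimuthal sectors (cosine, sine and axisymmetric), which are orthogonal and invariant under $\Lo$. It suffices to prove Eq.~(\ref{eq:proj}) in each sector. There, up to a constant, $\pi\varphi=\psi\langle\psi\varphi\rangle/\langle\psi^2\rangle$. Since $\langle\psi\varphi\rangle^2\le\langle\psi\Lo^{-1}\psi\rangle\langle\varphi\Lo\varphi\rangle$, we must show that
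\[
R=\frac{\langle\psi\Lo\psi\rangle\langle\psi\Lo^{-1}\psi\rangle}{\langle\psi^2\rangle^2}\le\frac{10}9 .
\]
Let an overbar be the average over the eigenvalues $x$ of $\Lo$, weighted by the squared expansion coefficients of $\psi$. Then $R=\bar x\,\overline{x^{-1}}$. Put $d=\overline{x^2}/\bar x-\bar x\ge0$, and suppose that only eigenvalues $x\ge a>0$ contribute. Averaging $(x-a)(1-bx)^2/x\ge0$ gives
\[
a\,\overline{x^{-1}}\le1-2b(\bar x-a)+b^2\bar x(\bar x+d-a).
\]
Minimising over $b$ yields the Gauss-Radau bound~\cite{golub}
\begin{equation}\label{eq:radau}
R-1\le\frac{d\,(\bar x-a)}{a\,(\bar x+d-a)}\le\frac da .
\end{equation}

\paragraph{The longitudinal ratio.} For $\psi=\zeta-L$ we have $\langle\psi\Lo\psi\rangle=\langle1-\zeta^2\rangle=2/(3+y)$. Since $(\Lo\psi)'=2+2\lambda\zeta$, we also have $\langle(\Lo\psi)^2\rangle=\langle(1-\zeta^2)(2+2\lambda\zeta)\rangle$. Hence
\begin{equation}\label{eq:long}
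\bar x=\frac{2(3+y)}{3-v},\qquad \bar x+d=2+2y,\qquad d=\frac{4y-2(1+y)v}{3-v}.
\end{equation}
These relations give $2(y+v)/(3-v)=\bar x-2$ and $(2-v)\bar x=4+d$. Differentiating $d$ with Eq.~(\ref{eq:yv}), we find
\[
\dot d=\frac{2(2-v)(y+v)}{3-v}-2(1+y)d+d^2=(4+d)\frac{\bar x-2}{\bar x}-d\,\bar x\le\frac{\bar x}8(4-7d),
\]
where the last step uses $(\bar x-4)^2\ge0$. As $d$ starts from zero, it follows that $d\le4/7<2/3$ for all $\lambda$.

If $y\ge4$, Eq.~(\ref{eq:gaps}) allows $a=6$, and $R-1\le d/6\le1/9$. If $y\le4$ we take $a=2+y$, and Eq.~(\ref{eq:radau}) gives
\[
R-1\le\frac{d(y-d)}{y(2+y)}\le\frac19,
\]
because $y(2+y)-9d(y-d)=(y-3d)^2+(2-3d)y\ge0$.

\paragraph{The transverse ratio.} For $\psi=\hat\omega_1$ or $\hat\omega_2$, the mean and variance found above give $\bar x=2+y$ and $d=v/(2+y)$. The longitudinal $d$ in Eq.~(\ref{eq:long}) is non-negative, so $v\le2y/(1+y)$. In the present case, therefore,
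\[
d\le\frac{2y}{(1+y)(2+y)}\le\frac25 .
\]
If $y\ge4$ we take $a=4$, and $R-1\le1/10$. If $y\le4$ we take $a=2+y/2$. The first bound in Eq.~(\ref{eq:radau}) increases with $d$, and replacing $d$ by $1/2$ gives
\[
R-1\le\frac{y}{(1+y)(4+y)}\le\frac19,
\]
the last step being $(y-2)^2\ge0$. This completes the proof of Eq.~(\ref{eq:proj}).

\subsection*{C. Derivation of Eq.~(\ref{eq:conv})}

Fix a uniform steady film and $\mathbf k\ne0$, so that all forms are Hermitian. Let $0<\sigma\le\sigma_1^{(1)}$. The constants $C_1,C_2,\dots$ below are independent of $\sigma$, $N$ and $U$. For $U\in X_1$ define
\begin{align}\label{eq:B}
B_N(\sigma,U)&=\min_{g\in V_N,\ \pi g=0}\left[\vartheta\|g\|^2+\sigma\|U+(0,\Gamma g)\|_N^2\right]\nonumber\\
&=\sigma\max_{\phi:\ \mu'\in V_N}\left[2\,{\rm Re}\,(U,\phi)-\M(\phi)-\frac\sigma\vartheta\|\mu_\perp\|^2\right].
\end{align}
To see that the two expressions agree, insert the maximiser of the second into Eq.~(\ref{eq:norm}) and minimise over $g$. This bounds the first expression below by the second. Equality holds for $g=-\sigma\mu_\perp/\vartheta$, since the two maximisations then have the same Euler-Lagrange equation.

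By Eqs.~(\ref{eq:minmax}) and (\ref{eq:pyth}), $\sigma_n^{(N)}\ge\sigma$ if and only if $\Hs+B_N(\sigma,\cdot)\le0$ on an $n$-dimensional subspace of $X_1$. Also, using the minimiser for $\sigma$ as a trial function for $0<\sigma'<\sigma$ gives
\begin{equation}\label{eq:Bmono}
B_\infty(\sigma',U)\le B_\infty(\sigma,U)-(\sigma-\sigma')\|U\|_1^2 .
\end{equation}

Let $\phi=(p',\mu')$ be the maximiser for $N=\infty$. It satisfies $\M(\phi)\le\|U\|_\infty^2\le K\|U\|_1^2$. The viscous terms depend on $\mu'$ only through $\langle\mu'\rangle$, so its Euler-Lagrange equation implies
\begin{equation}\label{eq:EL}
\Dr\Lo\mu'+(\mathbf k\cdot\mathbf D\cdot\mathbf k+\sigma/\vartheta)\,\mu'\in V_1 .
\end{equation}
Let $\mu_{\ge l}$ be the part of $\mu'$ made of spherical harmonics of degree at least $l$, and put $e_l^2=\oint|\go\mu_{\ge l}|^2$. Then $\oint|\mu_{\ge l}|^2\le e_l^2/l^2$ and $e_2\le e_1\le C_1\|U\|_1$. The operator $\la\cdot\go$ raises the degree by at most one, and multiplication by $\mathbf k\cdot\mathbf D\cdot\mathbf k$ by at most two. Pairing Eq.~(\ref{eq:EL}) with $\mu_{\ge l}$ in the unweighted inner product therefore gives
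\[
e_l\le\frac{\lambda\,e_{l-1}}l+\frac{C_2\,e_{l-2}}{l(l-1)},\qquad l\ge3 .
\]
By induction, $e_l\le C_3^{\,l}\|U\|_1/l!$.

Now use $(p',\mu'-\mu_{\ge N+1})$ as a trial pair in Eq.~(\ref{eq:B}). The loss relative to the maximum is quadratic in $\mu_{\ge N+1}$, so
\begin{equation}\label{eq:Bdiff}
B_\infty(\sigma,U)-B_N(\sigma,U)\le C_4\,\sigma\,e_{N+1}^2\le\sigma\,\epsilon_N\|U\|_1^2,\qquad\epsilon_N=C^N/(N!)^2 .
\end{equation}
If $\epsilon_N\ge1$, Eq.~(\ref{eq:conv}) follows from Eq.~(\ref{eq:main}). Otherwise take $\sigma=\sigma_n^{(N)}$ and $\sigma'=(1-\epsilon_N)\sigma$. Equations~(\ref{eq:Bmono}) and (\ref{eq:Bdiff}) give $B_\infty(\sigma',\cdot)\le B_N(\sigma,\cdot)$. Hence $\sigma_n^{(\infty)}\ge\sigma'$, which together with Eq.~(\ref{eq:main}) is Eq.~(\ref{eq:conv}).

\begin{thebibliography}{99}
\bibitem{oron} Oron, A.; Davis, S. H.; Bankoff, S. G. Long-scale evolution of thin liquid films. \emph{Rev. Mod. Phys.} \textbf{1997}, \emph{69}, 931.
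\bibitem{craster} Craster, R. V.; Matar, O. K. Dynamics and stability of thin liquid films. \emph{Rev. Mod. Phys.} \textbf{2009}, \emph{81}, 1131.
\bibitem{tap12} Thiele, U.; Archer, A. J.; Plapp, M. Thermodynamically consistent description of the hydrodynamics of free surfaces covered by insoluble surfactants of high concentration. \emph{Phys. Fluids} \textbf{2012}, \emph{24}, 102107.
\bibitem{tap16} Thiele, U.; Archer, A. J.; Pismen, L. M. Gradient dynamics models for liquid films with soluble surfactant. \emph{Phys. Rev. Fluids} \textbf{2016}, \emph{1}, 083903.
\bibitem{hardy} Hardy, A. J.; Daddi-Moussa-Ider, A.; Tjhung, E. Surfactant reorientation under shear: dynamic surface tension and droplet deformation. arXiv:2603.27285, \textbf{2026}.
\bibitem{kk} Kay, T.; Kalliadasis, S. Orientable surfactants on thin liquid films: a dynamic density-functional theory approach. arXiv:2605.23789, \textbf{2026}.
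\bibitem{rex} Rex, M.; Wensink, H. H.; L\"owen, H. Dynamical density functional theory for anisotropic colloidal particles. \emph{Phys. Rev. E} \textbf{2007}, \emph{76}, 021403.
\bibitem{levermore} Levermore, C. D. Moment closure hierarchies for kinetic theories. \emph{J. Stat. Phys.} \textbf{1996}, \emph{83}, 1021.
\bibitem{ilg} Ilg, P.; Karlin, I. V.; \"Ottinger, H. C. Canonical distribution functions in polymer dynamics. I. \emph{Physica A} \textbf{2002}, \emph{315}, 367.
\bibitem{weady} Weady, S.; Stein, D. B.; Shelley, M. J. Thermodynamically consistent coarse-graining of polar active fluids. \emph{Phys. Rev. Fluids} \textbf{2022}, \emph{7}, 063301.
\bibitem{cai} Cai, Y.; Xu, J.; Zhang, H. Tensor gradient flow for rod-like liquid crystals from molecular model with closure approximation by quasi-entropy. arXiv:2605.30735, \textbf{2026}.
\bibitem{mrs} Martsenyuk, M. A.; Raikher, Yu. L.; Shliomis, M. I. On the kinetics of magnetization of suspensions of ferromagnetic particles. \emph{Sov. Phys. JETP} \textbf{1974}, \emph{38}, 413.
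\bibitem{eyink} Eyink, G. L. Action principle in nonequilibrium statistical dynamics. \emph{Phys. Rev. E} \textbf{1996}, \emph{54}, 3419.
\bibitem{coffey} Coffey, W. T.; Kalmykov, Yu. P. \emph{The Langevin Equation}, 3rd ed.; World Scientific, 2012.
\bibitem{doi} Doi, M. Onsager's variational principle in soft matter. \emph{J. Phys.: Condens. Matter} \textbf{2011}, \emph{23}, 284118.
\bibitem{bn} Barndorff-Nielsen, O. \emph{Information and Exponential Families in Statistical Theory}; Wiley, 1978.
\bibitem{anderson} Anderson, D. M.; McFadden, G. B.; Wheeler, A. A. Diffuse-interface methods in fluid mechanics. \emph{Annu. Rev. Fluid Mech.} \textbf{1998}, \emph{30}, 139.
\bibitem{degennes} de Gennes, P. G.; Prost, J. \emph{The Physics of Liquid Crystals}, 2nd ed.; Oxford University Press, 1993.
\bibitem{eidelman} Eidel'man, S. D. \emph{Parabolic Systems}; North-Holland, 1969.
\bibitem{amann} Amann, H. Quasilinear evolution equations and parabolic systems. \emph{Trans. Amer. Math. Soc.} \textbf{1986}, \emph{293}, 191.
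\bibitem{zqm} Zhang, Z.; Qian, B.; Ma, Y. Uniform logarithmic Sobolev inequality for Boltzmann measures with exterior magnetic field over spheres. \emph{Acta Appl. Math.} \textbf{2011}, \emph{116}, 305.
\bibitem{hamm} Hamm, M.; Kozlov, M. M. Elastic energy of tilt and bending of fluid membranes. \emph{Eur. Phys. J. E} \textbf{2000}, \emph{3}, 323.
\bibitem{golub} Golub, G. H.; Meurant, G. \emph{Matrices, Moments and Quadrature with Applications}; Princeton University Press, 2010.
\end{thebibliography}

\end{document}
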